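# Single Exponential Approximation Schemes for Multiple Cluster Scheduling and Multiple Strip Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the running time of approximation schemes for Strip Packing, Parallel Task Scheduling, and their versions with many strips or clusters depends on the accuracy. Jansen and Rau achieve the guarantee $(1+\varepsilon)\mathrm{OPT}+h_{\max}$ in linear time, with a dependence on $1/\varepsilon$ that is doubly exponential for scheduling and triply exponential for packing. They ask for faster schemes.

We achieve this guarantee for all four problems in time $(1/\varepsilon)^{O(1)}n+2^{(1/\varepsilon)^{O(1)}}$. Under the Exponential Time Hypothesis, the second term is optimal up to the degree of the polynomial in its exponent.

The result follows from an efficient approximation scheme for a more general problem: selecting items of maximum total value for any number of strips whose height limit may be exceeded by a factor of $1+\varepsilon$. Even for one strip, the previously known schemes for this problem need time $n^{f(1/\varepsilon)}$.

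## 1 Introduction

In Multiple Strip Packing (MSP), the input consists of $N$ strips of width $W$ and $n\ge N$ rectangular items. Item $i$ has an integer width $w(i)\le W$ and an integer height $h(i)$. The items must be placed without overlap or rotation so that the largest height used is as small as possible.

In Multiple Cluster Scheduling (MCS), a strip is a cluster of $W$ machines. An item is a job that occupies $w(i)$ machines of one cluster for $h(i)$ time units, and these machines need not be adjacent. Thus each item receives a strip and a vertical interval, and the items at any one height of a strip must have total width at most $W$.

For $N=1$, the two problems are Strip Packing (SP) and Parallel Task Scheduling (PTS). We use the language of packing throughout and speak of the *contiguous* and the *non-contiguous* model. The largest item height is $h_{\max}$.

Unless $\mathrm P=\mathrm{NP}$, MSP and MCS have no approximation ratio below $2$ [20]. One can do much better when no single item dominates the schedule. An asymptotic efficient polynomial time approximation scheme (AEPTAS) with additive term $h_{\max}$ finds a packing of height at most $(1+\varepsilon)\mathrm{OPT}+h_{\max}$ in time $f(1/\varepsilon)n^{O(1)}$. The coefficient of $h_{\max}$ cannot be lowered, since distinguishing height $2$ from height $3$ is NP-hard for items of height $1$.

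Jansen and Rau [14] gave such schemes for all four problems and built their linear time $2$-approximations on them. Their running times contain the term $(1/\varepsilon)^{(1/\varepsilon)^{O(1/\varepsilon)}}$ in the non-contiguous model and the term $2^{(1/\varepsilon)^{3^{O(1/\varepsilon)}}}$ in the contiguous model. They leave the improvement of these schemes as an open problem. We show that one exponential is sufficient and necessary.

**Theorem 1.** *For each of SP, PTS, MSP, and MCS, a solution of height at most $(1+\varepsilon)\mathrm{OPT}+h_{\max}$ can be computed in time $(1/\varepsilon)^{O(1)}n+2^{(1/\varepsilon)^{O(1)}}$.*

**Theorem 2.** *Assume the Exponential Time Hypothesis (ETH). For every constant $c$ there is an $a>0$ such that none of these problems has an algorithm with guarantee $(1+\varepsilon)\mathrm{OPT}+c\,h_{\max}$ and running time $2^{(1/\varepsilon)^a}|I|^{O(1)}$, where $|I|$ is the input length.*

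Theorem 2 is a short consequence of the recent additive hardness of Bin Packing [18]. Our contribution is the upper bound.

We derive it from a scheme for the *throughput problem*. Here each item also has a value $v(i)>0$, and a height limit $T$ is given. The task is to pack a most valuable subset of the items into the $N$ strips within height $T$. For one strip in the contiguous model, this is two-dimensional geometric knapsack.

**Theorem 3.** *In both models, one can compute a packing of height at most $(1+\varepsilon)T$ whose value is at least $1-\varepsilon$ times the best value achievable within height $T$. The running time is $(1/\varepsilon)^{O(1)}n\log(2N)+2^{(1/\varepsilon)^{O(1)}}$.*

Neither the width nor the number of strips is increased. To our knowledge, no efficient scheme was known for the contiguous problem even with $N=1$. Without the factor $1+\varepsilon$ on the height, such a scheme would refute the $k$-SUM conjecture [16].

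Theorem 3 also shows that a few extra strips can replace the additive term.

**Theorem 4.** *For MSP and MCS, within the time bound of Theorem 3, one can pack all items into $N+\lceil\varepsilon N\rceil$ strips with height at most $(1+\varepsilon)\mathrm{OPT}$, where $\mathrm{OPT}$ is the optimal height for $N$ strips.*

The schemes in [14] pay for two things. First, they separate large from small items by trying about $1/\varepsilon$ thresholds. For SP, each threshold is a power of the preceding one, so there can be doubly exponentially many large items. Second, they enumerate the positions of the large items.

We avoid both costs. We glue items into bundles by a rule that does not depend on the optimal packing. Handling the two directions one after the other lets each sequence of thresholds decrease by a fixed ratio. A near-optimal solution then needs only $M=2^{(1/\varepsilon)^{O(1)}}$ objects per strip. We never enumerate their positions, but find a packing in time $2^{(\varepsilon^{-1}\log M)^{O(1)}}$.

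All our algorithms are deterministic. Running times count arithmetic operations, including rounding, on numbers of length polynomial in $|I|$ and $1/\varepsilon$. We allow fractional coordinates, since rounding them down preserves feasibility.

### 1.1 Related Work

Table 1 compares the asymptotic schemes.

| Problem | Additive term | Dependence on $1/\varepsilon$ | Source |
|---|---|---|---|
| SP | $O(\varepsilon^{-2})h_{\max}$ | polynomial | [17] |
| SP | $O(\varepsilon^{-1}\log\varepsilon^{-1})h_{\max}$ | polynomial | [19] |
| SP | $h_{\max}$ | in the exponent of $n$ | [15] |
| PTS, MCS | $h_{\max}$ | doubly exponential | [14], improving [12] |
| SP, MSP | $h_{\max}$ | triply exponential | [14] |
| all four | $h_{\max}$ | single exponential | Theorem 1 |

*Table 1: Schemes with asymptotic ratio $1+\varepsilon$.*

For PTS, Edler et al. [6] recently obtained the guarantee $(4/3)\mathrm{OPT}+h_{\max}$ in time $O(n\log n)$.

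For geometric knapsack with one side enlarged by a factor of $1+\varepsilon$, Jansen and Solis-Oba [15] gave a scheme with running time $n^{f(1/\varepsilon)}$; see also [8]. If both sides are enlarged, Heydrich and Wiese [10] reach the optimal value in time $f(1/\varepsilon)n^{O(1)}$. Without enlargement, Kar, Khan, and Wiese [16] achieve the ratio $13/7+\varepsilon$. The closest predecessor of Theorem 4 is the asymptotic scheme of Bansal and Sviridenko [3] for bins enlarged in one dimension.

We use several known tools:

- linear grouping [7] and configuration linear programs [17];
- the height rounding used in [14];
- the separation of valuable tall items from tall items that may be sliced [15];
- the choice of the narrowest items within a height class [2, 9];
- balanced cuts and dynamic programming over polygons, due to Adamaszek and Wiese [1].

The quasi-polynomial scheme of Adamaszek and Wiese for geometric knapsack [2] is the closest in spirit to Sections 4 and 5.

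### Organization of this Paper

Section 2 derives Theorems 1 and 4 from Theorem 3. The proof of Theorem 3 has three steps. Section 3 glues the items into objects, Section 4 reduces the objects to few types, and Section 5 packs the types. Section 6 proves the lower bound.

## 2 From Throughput to Height

We need two elementary procedures. The first is Next Fit Decreasing Height [4] with approximate sorting.

**Lemma 1.** *Items of total area $A$ and width at most $b$ can be packed on shelves in a strip of width $b$ with height at most $2A/b+(1+\varepsilon)h_{\max}$. If all widths are at most $w<b$, the height $A/(b-w)+(1+\varepsilon)h_{\max}$ suffices. Both packings take time $O(n/\varepsilon)$.*

*Proof.* For the second claim, bucket sort the items by decreasing $\lceil nh(i)/(\varepsilon h_{\max})\rceil$ and fill shelves in this order. Each shelf is as high as its tallest item. Every shelf but the last is filled to a width above $b-w$, and the height of each of its items is at least the height of the next shelf minus $\varepsilon h_{\max}/n$. Summing over the shelves gives the bound.

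For the first claim, give every item wider than $b/2$ its own shelf and apply the second claim to the rest. ∎

**Lemma 2** (see [14])**.** *A packing of height at most $H+h_{\max}$ in one strip can be turned, in linear time, into a packing of height at most $H/r+h_{\max}$ in $r$ strips.*

*Proof.* For $j<r$, strip $j$ receives the items that start in $[(j-1)H/r,\,jH/r)$. The last strip receives the others. Relative positions are kept. ∎

*Proof of Theorems 1 and 4, assuming Theorem 3.* Let $A$ be the total area and $T_0=\max\{h_{\max},A/(NW)\}$. The two lemmas give $T_0\le\mathrm{OPT}\le4T_0$.

Let the value of each item be its area. Apply Theorem 3 with accuracy $\eta$ to each limit $T=(1+j\eta)T_0$, where $0\le j\le\lceil3/\eta\rceil$. One of these limits lies between $\mathrm{OPT}$ and $(1+\eta)\mathrm{OPT}$. For this limit all items fit. We therefore obtain a packing of height at most $(1+\eta)^2\mathrm{OPT}$ that omits area at most $\eta A\le\eta NW\cdot\mathrm{OPT}$. By Lemma 1 with accuracy $\eta$, the omitted items fit into one strip of height
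$$3\eta N\cdot\mathrm{OPT}+h_{\max}.\tag{1}$$
We complete the packing for every limit as described next and return the lowest result.

For Theorem 4, take $\eta=\varepsilon^2/3$ and distribute the packing (1) over the $\lceil\varepsilon N\rceil$ extra strips by Lemma 2. Each gets height at most $\varepsilon\mathrm{OPT}+h_{\max}\le(1+\varepsilon)\mathrm{OPT}$.

For Theorem 1 with $N=1$, take $\eta=\varepsilon/6$ and put the packing (1) on top. For general $N$, the optimum for one strip is at most $N\cdot\mathrm{OPT}$. So the case $N=1$ gives height at most $(1+\varepsilon)N\cdot\mathrm{OPT}+h_{\max}$, and Lemma 2 finishes the proof. ∎

## 3 Gluing the Items

We now prove Theorem 3, and $\mathrm{OPT}$ denotes the optimal value for the limit $T$. It suffices to achieve errors of $O(\varepsilon)$ with absolute constants. We assume that $q=1/\varepsilon$ is a power of two and exceeds a suitable absolute constant.

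In this section the algorithm forms rectangular *objects*. Each object is a single item or a bundle of items with a fixed internal packing, and its value is the total value of its items. In the analysis, we transform a fixed optimal solution into a packing of these objects.

### 3.1 Simplify

Remove the items taller than $T$ and scale so that $W=T=1$. Let $V$ be the optimum of the fractional knapsack problem with the areas as weights and capacity $N$. It can be computed in linear time, and $\mathrm{OPT}\le V$.

The items used by the greedy fractional solution have area at most $2N$. By Lemma 1 they fit on shelves of total height at most $6N$, and Next Fit places these shelves into at most $12N$ strips. Hence $V\le12\,\mathrm{OPT}$.

Scale the values so that $V=N$. We can then afford to lose value $O(\varepsilon N)$. By concavity of the fractional optimum, every set of items with area at most $2N$ has value at most $2N$.

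The algorithm tries all pairs $(j,j')$ with $0\le j<q$ and $1\le j'\le2q$, and sets
$$\delta=\varepsilon^{8j+1},\qquad\mu=\varepsilon^7\delta,\qquad\alpha=\mu^{4j'},\qquad\lambda=\alpha\mu^2,\qquad\beta=\alpha\mu^3,\qquad M=\frac1{\alpha\mu^5}.$$
All these numbers are powers of two. We have $\varepsilon^{8q}\le\mu\le\varepsilon^8$, and therefore
$$\log M=O(q^2\log q).\tag{2}$$

An item is *tall* if $h>\delta$ and *flat* if $h\le\varepsilon\mu$. We call an item

- *large* if it is tall and $v>\alpha$;
- *vertical* if it is tall and $v\le\lambda$;
- *horizontal* if it is flat, $w>\alpha$, and $\varepsilon\alpha<v/h\le q$;
- *small* if it is flat and $w\le\alpha\mu^4$;
- *medium* if it is neither tall nor flat, or flat with $\alpha\mu^4<w\le\alpha$, or flat with $w>\alpha$ and $v/h>q$.

All other items are *discarded*. Note that tall items are classified by value and not by width.

**Lemma 3.** *For some pair $(j,j')$, the medium items of the optimal solution have area at most $3\varepsilon N$, and its discarded items have value at most $2\varepsilon N$.*

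*Proof.* The solution has area at most $N$ and value at most $N$. The $q$ ranges $(\varepsilon\mu,\delta]$ are disjoint, so for some $j$ the items with height in this range have area at most $\varepsilon N$. Fix this $j$.

As $j'$ varies, the width ranges $(\alpha\mu^4,\alpha]$ are disjoint, and so are the value ranges $(\lambda,\alpha]$. For some $j'$, the area of the items in the width range plus the value of the items in the value range is at most $2N/(2q)=\varepsilon N$.

The items with $v/h>q$ have total height at most $\varepsilon N$, and hence area at most $\varepsilon N$. The items with $w>\alpha$ have total height at most $N/\alpha$, so those with $v/h\le\varepsilon\alpha$ have value at most $\varepsilon N$. ∎

We analyze this pair. Remove the discarded, medium, and small items from the optimal packing. The last two groups return in Sections 3.4 and 3.5.

**Rounding the heights.** Let $g(h)$ be the largest power of two that is at most $\varepsilon h$. Call $h$ *round* if it is a multiple of $g(h)$. Each interval $[2^e,2^{e+1})$ contains $q$ round numbers, so $[\mu,1]$ contains at most $q^3$ of them.

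We increase the height of each tall item to the next round number, which adds at most $g(h)$. Stretch the packing vertically by $1+2\varepsilon$. The space of a tall item of original height $h$ now has height at least $h+2g(h)$. The rounded item can therefore start at a multiple of $g(h)$ within this space. In particular, all tall items start and end at multiples of $\varepsilon\delta$. We call the area between two consecutive multiples a *layer*.

**Batches.** All bundles are formed by the same rule. Take an ordered list whose elements have positive sizes at most $\sigma$, and take a *step* $u\ge\sigma$. The $k$-th *batch* consists of the elements whose prefix sum, including their own size, lies in $((k-1)u,ku]$. Two facts follow directly:

- Every batch has size less than $u+\sigma$.
- If the list has size at least $ku$, the first $k$ batches have total size in $(ku-\sigma,ku]$.

We need only the first $MN$ batches of each list. To find them, split the list at its median and recurse only into parts that contain one of the required batch boundaries. Each level of the recursion has $O(MN)$ parts. The time for all lists together is thus $O(n\log(MN))$.

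We also use the following standard fact.

**Lemma 4** (see [17])**.** *Suppose a box contains horizontal slices of $d$ kinds, where slices of one kind have equal width, and the slices at any height have total width at most that of the box. After further horizontal slicing, they can be rearranged within the box into at most $d$ horizontal bands. Each band consists of rectangles of its full height, and each rectangle is made of slices of one kind.*

*Proof.* A configuration is a multiset of kinds that fit side by side. Minimize the total height assigned to configurations, subject to one equation per kind that prescribes its total height. The given arrangement is a feasible solution. A basic optimal solution has at most $d$ nonzero variables. ∎

### 3.2 Horizontal Items

Divide the horizontal items into classes by the ratio $v/h$, using intervals $(\rho,(1+\varepsilon)\rho]$. There are $O(q\log(q^2/\alpha))\le q^4$ classes.

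Order each class by increasing width. Form batches with the heights as sizes and step $(1-\varepsilon)\mu$. Each batch has height below $\mu$. We stack its items to form a *horizontal bundle*, an object of height $\mu$ that is as wide as its widest item.

**Lemma 5.** *After a further stretch by $1+\varepsilon$, the horizontal items in the packing can be replaced by horizontal bundles of no larger total area. The value lost is at most $6\varepsilon N$. All bundles and tall items then start and end at multiples of $\mu$.*

*Proof.* Consider a class whose items in the packing have total height $H>0$. Imagine these items stacked by increasing width, and let $\omega(t)$ be the width at height $t\in(0,H]$. They form a sublist of the class. Hence the $k$-th bundle has width at most $\omega(k\mu)$ whenever $k\mu\le H$.

Let $s=\lceil\varepsilon H/\mu\rceil$, and divide the bundles into consecutive groups of $s$. Select group $r\ge1$ if $(r+1)s\mu\le H$. For this group, reserve the slices of the packed items that correspond to $t\in(rs\mu,(r+1)s\mu]$, and shrink them to width $\omega(rs\mu)$. They have total height $s\mu$, and no bundle of the group is wider than they are. Delete all unreserved slices.

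At most $q$ groups are selected. If they contain $k$ bundles, then
$$k\mu\ge H-2s\mu\ge(1-2\varepsilon)H-2\mu.$$
The items in these bundles have total height at least $(1-2\varepsilon)k\mu$. The class had value at most $(1+\varepsilon)\rho H$, so it loses at most $5\varepsilon\rho H+2\mu\rho$. Over all classes, the loss is at most $5\varepsilon N+2\mu q^5\le6\varepsilon N$.

It remains to turn the slices into places for bundles. In the contiguous model, the tall items divide each layer into boxes. In the non-contiguous model, each layer has one box, whose width is the width left free by the tall items. Cut the slices at the layer borders and apply Lemma 4 to each box, with one kind for each selected group. This gives at most $q^5$ bands per box.

Round the height of each band up to a multiple of $\mu$. Each box grows by at most $q^5\mu=\varepsilon^2\delta$, which is exactly what the stretch adds to a layer. Each selected group now has at least $s$ places of height $\mu$, and we put its bundles there. Each tall item goes to the bottom of its stretched space. The new layer height $\varepsilon\delta+\varepsilon^2\delta$ is a multiple of $\mu$, which proves the last claim. ∎

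The number of boxes plays no role in this proof, and $\alpha$ enters only through $\log(1/\alpha)$. This is why the ratio $\mu/\delta$ can be polynomial in $\varepsilon$, although $\alpha$ is exponentially small.

### 3.3 Vertical Items

For each round height, order the vertical items of that height by decreasing $v/w$. Form batches with the values as sizes and step $\lambda$. Placing the items of a batch side by side gives a *vertical bundle*. Its value is below $2\lambda$.

**Lemma 6.** *The vertical items in the packing can be replaced by at most $N/\lambda$ vertical bundles of no larger total area. The value lost is at most $2\varepsilon N$. The bundles start and end at multiples of $\mu$.*

*Proof.* We first slice the vertical items vertically and gather them into at most $\varepsilon N/\lambda$ *slots*. A slot is a rectangle of round height that is filled with slices of this height.

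In the non-contiguous model, merge the vertical items that share their strip, height, and starting point. This gives at most $2q^3N/\mu\le\varepsilon N/\lambda$ slots.

In the contiguous model, the packing has at most $N/\alpha$ large items and $N/(\alpha\mu)$ horizontal bundles. The vertical lines through their sides divide the strips into at most $5N/(\alpha\mu)$ columns. These objects divide each column into boxes. Cut the vertical items at the column borders and apply Lemma 4 to each box with the axes exchanged.

There are at most $q^3$ heights, all above $\delta$. So a box of height $t$ yields at most $q^3t/\delta$ slots, and a column yields at most $2q^3/\delta=2\varepsilon^4/\mu$. The total is at most $10\varepsilon^4N/\lambda\le\varepsilon N/\lambda$. Stacking the slots from the bottom of each box keeps their vertical coordinates at multiples of $\mu$.

Now fix a height, and let $z$ be the value of the packed vertical items of that height. The first $\lfloor z/\lambda\rfloor$ bundles have total value in $(z-2\lambda,z]$. They consist of the items with the best ratio $v/w$, so their total width is at most that of the slots.

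Line up the slots, lay the bundles along them, and delete each bundle that is split between slots. Together with the initial loss of less than $2\lambda$, this costs at most $2\lambda$ per slot. ∎

The packing now consists of at most $2N/\lambda$ objects.

### 3.4 Small Items

Order the small items by decreasing ratio of value to area. Form batches with the areas as sizes and step $u=(1-4\varepsilon)\beta\mu$.

A small item has width at most $\varepsilon\beta$ and height at most $\varepsilon\mu$. Lemma 1 therefore packs each batch within width $\beta$ and height
$$\frac{1-4\varepsilon+\varepsilon^2}{1-\varepsilon}\,\mu+(1+\varepsilon)\varepsilon\mu\le\mu.$$
We call the resulting $\beta\times\mu$ object a *block*.

**Lemma 7.** *If the strips have height $1+10\varepsilon$, we can add blocks whose total value is at least that of the small items in the optimal solution.*

*Proof.* Let $A\le N$ be the area of those small items. Take the first $\lceil A/u\rceil+1$ blocks, or all blocks if there are fewer. They contain either all small items or a prefix of area at least $A$, so they have the required value. As rectangles, they have total area at most $A/(1-4\varepsilon)+2\beta\mu\le A+6\varepsilon N$.

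Divide the strips into rows of height $\mu$. If a strip contains $r$ objects, the free part of each of its rows consists of at most $r+1$ intervals. In the non-contiguous model, it counts as one interval. Filling an interval with blocks wastes a width of less than $\beta$. The wasted area is thus at most $2\beta(2N/\lambda+N)\le\varepsilon N$.

The objects already placed have area at most $(1+\varepsilon)(N-A)$. Hence there is room for blocks of total area at least
$$(1+10\varepsilon)N-(1+\varepsilon)(N-A)-\varepsilon N\ge A+8\varepsilon N.\qquad∎$$

### 3.5 Medium Items

Choose medium items by decreasing ratio of value to area, until their area reaches $3\varepsilon N$ or none remain. Weighted selection finds this set in linear time. By Lemma 3, it is at least as valuable as the medium items of the optimal solution.

Every medium item has height at most $\varepsilon$, so the chosen set has area at most $4\varepsilon N$. Lemmas 1 and 2 pack it into $N$ strips of height $10\varepsilon$. At the end of the algorithm, we put these packings on top of the strips.

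### 3.6 Summary

We delete all objects wider than $1$, since the packing constructed above cannot contain them. Lemmas 3, 5, 6, and 7 give the following.

**Lemma 8.** *For each pair $(j,j')$, the objects can be formed in time $q^{O(1)}n\log(2N)$. Their heights are round multiples of $\mu$ in $[\mu,1]$. For some pair, there is a packing of at most $MN$ objects into $N$ strips of height $1+10\varepsilon$ whose value, together with the chosen medium items, is at least $\mathrm{OPT}-10\varepsilon N$.*

## 4 Reducing the Number of Types

Lemma 8 bounds only the average number of objects per strip. We first arrange that every object has value at most $q$ and that every strip contains at most
$$K=2qM/\mu$$
objects. Note that the items of any one object fit into a strip of height $1$.

*Case 1: $N<q$.* Both properties already hold. Each object has value at most $\mathrm{OPT}\le N$, and the whole packing has at most $MN\le K$ objects.

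*Case 2: $N\ge q$.* We use $2\lceil\varepsilon N\rceil\le4\varepsilon N$ auxiliary strips, which we account for in Section 5.3.

Give each of the $\lceil\varepsilon N\rceil$ most valuable objects an auxiliary strip, and remove these objects from the instance. Together they have value at most $\mathrm{OPT}\le N$. Every remaining object therefore has value at most $q$.

Call a remaining object *slim* if its width is at most $\varepsilon/M$. Pack the $MN$ most valuable slim objects, or all of them if there are fewer, side by side into $\lceil\varepsilon N\rceil$ auxiliary strips. Then remove all slim objects from the instance.

The auxiliary strips are at least as valuable as the objects that these two steps remove from the packing of Lemma 8. Every remaining object has area above $\varepsilon\mu/M$, so each strip contains at most $K$ of them.

In both cases, we next delete the objects of value below $\varepsilon/M$. This costs the packing at most $\varepsilon N$. We round the other values down to powers of $1+\varepsilon$. This costs at most $2\varepsilon N$, because the packing has value at most $2N$.

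A *type* is a triple consisting of a width, a height, and a rounded value.

**Lemma 9.** *In time $q^{O(1)}n$, we can select objects and increase their widths so that only $k=q^{O(1)}$ types occur. The packing can be changed to use only these objects, at a loss of at most $\varepsilon N$ and without increasing the number of objects in any strip.*

*Proof.* Classify the objects by height and rounded value. By (2), there are at most $q^3\cdot O(q\log(q^2M))\le q^7$ classes. Write $C=q^7$.

Order a class of value $v$ by increasing width, and divide it into consecutive groups of $s=\lceil\varepsilon N/(Cv)\rceil$ objects. Keep the first $2qC$ groups, and round each width up to the largest width in its group. These groups can be found by selection. In total there are at most $2qC^2$ types.

Suppose the packing uses $m$ objects of the class. We may assume that these are the first $m$. Since $m\le2N/v\le2qCs$, all of them are kept. For $i\le m-s+1$, the rounded width of object $i$ is at most the original width of object $i+s-1$, so object $i$ can take the place of that object. We lose at most $s-1$ objects, whose value is at most $\varepsilon N/C$. ∎

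## 5 Packing the Types

A *pattern* is a vector $a\in\{0,\dots,K\}^k$ that gives the number of objects of each type in one strip. We write $v(a)$ for its rounded value. Since $\log K=O(q^2\log q)$, there are only $2^{q^{O(1)}}$ patterns. A single pattern may still contain exponentially many objects, so we cannot test it by trying all arrangements.

**Lemma 10.** *In time $2^{q^{O(1)}}$, one can compute a set $\mathcal P$ of patterns, each with a packing of height at most $1+12\varepsilon$, that has the following property. If a pattern $a$ has at most $K$ objects and fits within height $1+10\varepsilon$, then some $a'\in\mathcal P$ satisfies $a'\le a$ and $v(a')\ge(1-\varepsilon)v(a)$.*

We prove the lemma separately for the two models.

### 5.1 Parallel Task Scheduling

Stretch a packing of $a$ by $1+\varepsilon$. Its height stays below $1+12\varepsilon$, and every object of height $h$ can now start at a multiple of $g(h)$. Call these starting points *admissible*. They are all multiples of $\varepsilon\mu$. Since $h<2q\,g(h)$, the objects of one type that run at a given time started at one of the last $2q$ admissible points of that type.

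Sweep through the multiples of $\varepsilon\mu$. A state records:

- the current time;
- the pattern of all objects started so far;
- for each type and each of its last $2q$ admissible points, the number of objects started there.

A transition advances the time by $\varepsilon\mu$ and chooses how many objects to start, for each type for which this time is admissible. It is allowed if the running objects have total width at most $1$ and all of them end by $1+12\varepsilon$. The state contains the information needed for this test.

There are at most $(2q/\mu)(K+1)^{k(2q+1)}=2^{q^{O(1)}}$ states. Let $\mathcal P$ consist of the patterns of all reachable states. Then $\mathcal P$ contains $a$ itself. ∎

### 5.2 Strip Packing

Here a sweep would have to remember the order of exponentially many objects. We cut the packing recursively instead.

**Lemma 11** (Adamaszek and Wiese [1])**.** *Let $0<\gamma<1$, and consider pairwise disjoint, open, axis-parallel rectangles with positive weights of total $\Omega$. Either one rectangle has weight at least $\Omega/3$, or there is a polygon with $(2/\gamma)^{O(1)}$ axis-parallel edges such that:*

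- *the rectangles that meet its boundary have total weight at most $\gamma\Omega$;*
- *the rectangles inside it have total weight at most $2\Omega/3$, and so do those outside it.*

**The grid.** Take a packing of $a$. All heights are multiples of $\mu$, so we may round the vertical coordinates down to multiples of $\mu$. Then push all objects to the left. Every horizontal coordinate becomes a sum of widths of distinct objects.

Let $w_1,\dots,w_k$ be the widths of the types. All corners now lie in $X\times Y$, where
$$X=\{1\}\cup\Big(\Big\{\sum_ib_iw_i\ :\ b\in\{0,\dots,K\}^k\Big\}\cap[0,1]\Big),\qquad Y=\mu\mathbb Z\cap[0,1+10\varepsilon].$$
Both sets have size $2^{q^{O(1)}}$ and do not depend on the packing.

A *region* is a union of cells of this grid. It has *complexity at most $\ell$* if it is a union of cells of a coarser grid, formed by the sides of the strip and at most $\ell$ further grid lines in each direction. There are at most $(|X||Y|)^\ell\,2^{(\ell+1)^2}$ such regions. Under intersection and difference, complexities at most add.

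A polygon from Lemma 11 can be replaced by the union of the cells whose centers it contains. Objects inside the polygon lie inside this region, and objects outside the polygon lie outside it. The complexity of the region is at most twice the number of edges.

**The recursive partition.** Set
$$L=\lceil\log_{3/2}(2Kq^2M)\rceil,\qquad\gamma=\varepsilon/L.$$
Use the rounded values as weights, and start with the whole strip. As long as a region holds at least two objects, split it in one of two ways:

- If one object has at least a third of the value in the region, split off the rectangle of that object.
- Otherwise, split the region by Lemma 11, moved to the grid as above, and delete the objects that meet the boundary of the polygon.

Each new region holds either a single object or at most two thirds of the value of its parent. The initial value is at most $Kq$, and every object has value at least $\varepsilon/(2M)$. Hence the depth is at most $L$.

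Each level deletes value at most $\gamma v(a)$. The surviving objects therefore form a pattern $a'\le a$ with $v(a')\ge(1-\varepsilon)v(a)$. Every region that occurs has complexity at most
$$\ell=L\,(2/\gamma)^{O(1)}=q^{O(1)}.$$

**The dynamic program.** Consider all pairs $(F,b)$ of a region $F$ of complexity at most $\ell$ and a pattern $b$. Mark such a pair if one of the following holds:

1. $b=0$.
2. $b$ consists of one object, and this object fits into $F$ with its corners on the grid.
3. There are marked pairs $(F_1,b_1)$ and $(F_2,b_2)$ such that $b=b_1+b_2$ and the nonempty regions $F_1,F_2$ partition $F$.

Process the regions by increasing area. There are $2^{q^{O(1)}}$ pairs, and the work is polynomial in their number and the size of the grid.

By induction, each marked pair comes with a packing of $b$ into $F$. Let $\mathcal P$ be the set of patterns marked for the whole strip. Following the recursive partition from its leaves upwards shows that $a'\in\mathcal P$. ∎

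### 5.3 Summary of the Algorithm

Let $m\in\mathbb N^k$ count the available objects of each type. We combine patterns using the integer program
$$\max\sum_{a\in\mathcal P}v(a)x_a\qquad\text{subject to}\qquad\sum_{a\in\mathcal P}x_a\le N,\qquad\sum_{a\in\mathcal P}x_a\,a\le m,\qquad x\in\mathbb Z_{\ge0}^{\mathcal P}.\tag{3}$$
Apply Lemma 10 to each strip of the packing from Lemma 9. This shows that the optimum of (3) is at least $1-\varepsilon$ times the value of that packing.

If $N\le q(k+1)$, we solve (3) by trying all choices of at most $N$ patterns. Otherwise, we find a basic optimal solution of its linear relaxation by trying all bases. Both methods take $2^{q^{O(1)}}$ operations.

In the second case, at most $k+1$ variables are nonzero. Round them up, and fill the places of each type as long as objects of that type remain. This gives at least the value of the relaxation and uses at most $N+k+1\le(1+\varepsilon)N$ strips.

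For each of the $2q^2$ pairs $(j,j')$, the algorithm performs the following steps.

1. Classify the items, form the objects, and choose the medium items (Section 3).
2. Fill the auxiliary strips if $N\ge q$, and reduce the remaining objects to $k$ types (Section 4).
3. Compute $\mathcal P$ and select patterns using (3).
4. Of the at most $(1+5\varepsilon)N$ strips obtained, including the auxiliary ones, keep the $N$ most valuable.
5. Replace the objects by their items and put the medium items on top.

It returns the most valuable result. Every result is a feasible packing of height at most $1+22\varepsilon$.

For the pair from Lemma 8, Steps 1 to 3 lose value $O(\varepsilon N)$, and Step 4 loses a fraction of at most $5\varepsilon$. Since $N\le12\,\mathrm{OPT}$, the final value is at least $(1-O(\varepsilon))\mathrm{OPT}$. The total running time is $q^{O(1)}n\log(2N)+2^{q^{O(1)}}$. Dividing $\varepsilon$ by a constant proves Theorem 3, and with it Theorems 1 and 4. ∎

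## 6 A Lower Bound

We use the following recent result. Doron-Arad [5] has since strengthened it.

**Lemma 12** ([18])**.** *For every fixed integer $c\ge0$, it is NP-hard to distinguish Bin Packing instances that fit into $B$ bins from those that need more than $B+c$ bins.*

*Proof of Theorem 2.* We may assume that $c$ is an integer and that $N=1$. By Lemma 12, there is a constant $b$ such that a 3-SAT formula of size $s$ reduces in polynomial time to such an instance with $n\le s^b$ items. We may assume $B\le n$.

Turn each item into a rectangle of height $1$ whose width is its size, scaled to an integer. Run the assumed algorithm with $\varepsilon=1/(2n)$. If $B$ bins suffice, it returns a packing of height less than $B+c+1$.

Conversely, take any packing of height less than $B+c+1$, in either model. The items that start in $[t,t+1)$ for an integer $t$ all meet a common horizontal line, so they fit into one bin. Hence $B+c$ bins suffice.

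The algorithm therefore decides the formula. For $a=1/(2b)$, it does so in time $2^{O(\sqrt s)}$, which contradicts ETH [11]. ∎

An exponential dependence is also necessary in Theorem 3. With two strips, unit heights, unit values, $T=1$, and $\varepsilon=1/(2n)$, the algorithm decides Partition. Under ETH, Partition has no $2^{o(n)}|I|^{O(1)}$ algorithm [13]. This excludes the running time $2^{o(1/\varepsilon)}|I|^{O(1)}$.

## 7 Conclusion

Under ETH, the guarantee $(1+\varepsilon)\mathrm{OPT}+h_{\max}$ costs $2^{(1/\varepsilon)^{\Theta(1)}}$ for SP, PTS, MSP, and MCS, and this can be achieved together with a linear dependence on $n$. In particular, requiring contiguous machines does not cost an additional exponential.

The polynomial in our exponent has a large degree, and determining the best degree remains open. Our factor in front of $n$ is polynomial in $1/\varepsilon$, whereas it is logarithmic in [14]. The algorithms are not practical, so the related request in [14] for a practical algorithm with guarantee $(5/4)\mathrm{OPT}+h_{\max}$ also remains open.
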